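\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\ii{{\rm i}}
\def\e{{\rm e}}
\def\ve{\varepsilon}

\begin{document}

\title{Integrable systems on the sphere associated with plane quartics:\\ monopoles, quantization and exact spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsiganov and Khudobakhshov separated variables for several systems on the sphere with a cubic integral of motion. We extend their separation from $(3,4)$ curves to general plane quartics, from zero to arbitrary area integral, and from classical to quantum mechanics. We construct commuting quantum integrals and prove that their joint spectrum is simple and equals the set of common zeros of two entire functions defined by one ordinary differential equation. All joint eigenfunctions are expressed through Wronskians of its solutions. In particular, this quantizes and solves the Dullin--Matveev system, with any Dirac monopole.
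\end{abstract}

\section{Introduction}

Separation of variables reduces a classical integrable system to quadratures on a curve. In quantum mechanics one expects the curve to become an equation in one variable, and the spectrum to be selected by conditions on its solutions \cite{skl95}. When an integral has degree higher than two, the variables of separation mix coordinates and momenta. The commuting operators, the separating transformation and the quantization conditions then all have to be found.

The oldest system on the sphere with a cubic integral is the Goryachev--Chaplygin top. It was quantized by Komarov \cite{kom82} and separated at the quantum level by Sklyanin \cite{skl85}. Other classical systems of this kind were found by Goryachev, Selivanova \cite{sel99}, Dullin and Matveev \cite{dm04} and Tsiganov \cite{ts05}. Valent \cite{val10} included them in one explicit family governed by a cubic polynomial. Local families with gyroscopic terms were obtained by Yehia \cite{yeh02}, and deformations of the Goryachev--Chaplygin top by Sokolov and Tsiganov \cite{st02}.

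Vershilov and Tsiganov \cite{vt09,vt11} found variables of separation for the systems of \cite{ts05,val10}. Tsiganov and Khudobakhshov \cite{tk11} gave inverse transformations, quadratures and gyroscopic deformations for the systems of \cite{ts05}. The inversion of such quadratures was studied in \cite{bef13}. In these papers the area integral is zero, and the curves are $(3,4)$ curves, that is, plane quartics with a hyperflex. The deformed Hamiltonians of \cite{tk11} are in general singular at the poles. Dullin and Matveev listed the quantization of their system as an open problem \cite{dm04}, and we know of no published solution. New magnetic examples on closed surfaces are asked for in \cite[Section 3.1]{bmmt18}.

The aim of this paper is to solve the quantum problem for a larger family of systems.
\begin{itemize}
\item In Section 2 we construct analytic systems with a cubic integral at any value of the area integral. Their separation curves have all six moduli of genus three (Theorem \ref{th-cl}).
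\item In Section 3 we quantize them (Theorem \ref{th-comm}). We then obtain necessary and sufficient quantization conditions and all the eigenfunctions (Theorem \ref{th-main}). This is the main result.
\item In Section 4 we consider the Selivanova--Valent and Dullin--Matveev systems, and show that a quantum correction to their potential is unavoidable.
\end{itemize}

We use the vectors $x,J\in\mathbb R^3$ with the Lie--Poisson brackets of $e^*(3)$,
\[
\{J_i,J_j\}=\ve_{ijk}J_k,\qquad \{J_i,x_j\}=\ve_{ijk}x_k,\qquad \{x_i,x_j\}=0 .
\]
We fix $|x|=1$ and denote the area integral by $\ell=\langle x,J\rangle$. The symplectic leaf is $T^*\mathbb S^2$ with a magnetic monopole of charge $\ell$. Put $x_\pm=x_1\pm\ii x_2$ and $J_\pm=J_1\pm\ii J_2$. Away from the poles, canonical pairs $(w,p_w)$ and $(\phi,J_3)$ are given by
\begin{equation}\label{coord}
x_3=w,\quad x_\pm=\sqrt{f}\,\e^{\pm\ii\phi},\quad
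J_\pm=\e^{\pm\ii\phi}\Bigl(\mp\ii\sqrt f\,p_w+\frac{\ell-wJ_3}{\sqrt f}\Bigr),\qquad f=1-w^2 .
\end{equation}
A prime always means $\partial=\partial/\partial w$.

\section{Integrable systems associated with plane quartics}

Any real polynomial of degree four in $q,\mu$ can be written as
\[
\Phi(q,\mu)=\sum_{j=0}^4q^jF_j(\mu/q),\qquad \deg F_j\le j .
\]
We write $F=F_4$. The restriction of $\Phi$ to the line $\mu=wq+J_3$ is
\begin{equation}\label{cj}
\Phi(q,wq+J_3)=\sum_{j=0}^4c_jq^j,\qquad c_j=\sum_{i=0}^{4-j}\frac{J_3^{\,i}}{i!}\,F^{(i)}_{j+i}(w).
\end{equation}
In particular, $c_4=F$, $c_3=F'J_3+F_3$, and $c_0$ does not depend on $w$.

To obtain systems on the whole sphere we take
\begin{equation}\label{data}
F=fg,\qquad F_3=2\ell g+f\lambda,\qquad \rho=\rho_0+\rho_1w .
\end{equation}
Here $g(w)$ and $\lambda(w)$ are real polynomials, $\deg g\in\{1,2\}$, $\deg\lambda\le1$, and $g,\rho>0$ on $[-1,1]$. Let $a(z)=a_2z^2+a_1z+a_0$ be a nonzero complex polynomial, and let $\bar a$ have the conjugate coefficients. We require
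\begin{equation}\label{c0}
c_0=a(J_3)\,\bar a(J_3).
\end{equation}
This only fixes the coefficient of $w^j$ in each $F_j$, and it does not restrict $\ell$. It implies that $g-|a_2|^2f$ is an affine function. This function is positive at $w=\pm1$, so
\begin{equation}\label{tau}
\tau=\max_{[-1,1]}|a_2|\sqrt{f/g}<1 .
\end{equation}

Introduce the functions
\begin{equation}\label{XS}
\begin{aligned}
X_\pm&=\sqrt g\,x_\pm=\sqrt F\,\e^{\pm\ii\phi},\\
S_\pm&=\sqrt g\,J_\pm+\frac{x_\pm}{2\sqrt g}\,(g'J_3+\lambda)
=\e^{\pm\ii\phi}\Bigl(\mp\ii\sqrt F\,p_w+\frac{F'J_3+F_3}{2\sqrt F}\Bigr),
\end{aligned}
\end{equation}
and put
\begin{equation}\label{H}
\begin{gathered}
L=S_-S_+-c_2+a(J_3)X_++X_-\bar a(J_3),\qquad K=a(J_3)S_++S_-\bar a(J_3)-c_1,\\
H_1=\rho^{-1}L,\qquad H_2=K-\rho_1J_3H_1 .
\end{gathered}
\end{equation}
The functions $H_1,H_2$ are real analytic on the whole leaf. They are polynomials in momenta of degrees two and at most three.

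\begin{theorem}\label{th-cl}
For every $\ell$ the quadratic part of $H_1$ is positive definite, and $H_1,H_2$ are independent and in involution. Let $q_{1,2}$ be the roots of
\[
B(q)=X_+q^2+S_+q+\bar a(J_3),
\]
and let $\mu_k=wq_k+J_3$, $p_k=\ii\mu_k/q_k$. Then $q_k,p_k$ are complex canonical variables, and both points $(q_k,\mu_k)$ lie on the plane quartic
\begin{equation}\label{curve}
P(q,\mu)=\Phi(q,\mu)+H_1\,q\,(\rho_0q+\rho_1\mu)+H_2\,q=0 .
\end{equation}
\end{theorem}

\begin{proof}
At the poles the quadratic part of $L$ is $g(J_1^2+J_2^2)$. Elsewhere it is
\[
Fp_w^2+R\bigl(2\,{\rm Re}(a_2\e^{\ii\phi})-R''\bigr)J_3^2,\qquad R=\sqrt{fg}.
\]
It is positive, because $f''=-2$, $g''=-2|a_2|^2$ and (\ref{tau}) give
\[
-R''=\sqrt{g/f}+|a_2|^2\sqrt{f/g}+\frac R4\Bigl(\frac{f'}f-\frac{g'}g\Bigr)^2>2|a_2| .
\]

By (\ref{XS}), $q_1+q_2=\ii p_w-c_3/(2F)$ and $q_1q_2=\bar a(J_3)\e^{-\ii\phi}/\sqrt F$. Hence
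\[
\sum dq_k\wedge dp_k=\ii\,d(q_1+q_2)\wedge dw+\ii\,d\ln(q_1q_2)\wedge dJ_3
=dw\wedge dp_w+d\phi\wedge dJ_3 .
\]
Let $\bar B(q)=X_-q^2+S_-q+a(J_3)$. Since $X_+S_-+X_-S_+=c_3$, we have
\[
B(q)\bar B(q)=\Phi(q,wq+J_3)+Lq^2+Kq=P(q,wq+J_3),
\]
which proves (\ref{curve}).

Differentiating (\ref{curve}), we see that $\theta_k=(\rho_0q_k+\rho_1\mu_k)dH_1+dH_2$ is a combination of $dq_k$ and $dp_k$. The determinant of this linear system for $dH_1,dH_2$ is $\rho(w)(q_1-q_2)$, so $\{H_1,H_2\}=0$. For large $p_w$ and generic $\phi,J_3$ the roots $q_1\sim\ii p_w$ and $q_2$ are not real and have different moduli. Then $B\bar B$ has simple roots, so the curve is smooth at both points. Hence $\theta_1\wedge\theta_2\ne0$.
\end{proof}

\subsection{Inverse transformation and quadratures}

The physical variables are recovered from (\ref{XS}) and
\begin{gather*}
w=\frac{\mu_1-\mu_2}{q_1-q_2},\qquad J_3=\frac{q_1\mu_2-q_2\mu_1}{q_1-q_2},\qquad
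X_+=\frac{\bar a(J_3)}{q_1q_2},\qquad X_-=\frac{F}{X_+},\\
S_+=-(q_1+q_2)X_+,\qquad S_-=\frac{c_3-X_-S_+}{X_+}.
\end{gather*}
Differentiating the complete integral $\ii\sum_k\int^{q_k}\mu\,dq/q$ with respect to $H_2$ and $H_1$, we obtain
\[
\sum_{k=1}^2\int^{q_k}\frac{dq}{\partial_\mu P}=\beta_1,\qquad
\sum_{k=1}^2\int^{q_k}\frac{(\rho_0q+\rho_1\mu)\,dq}{\partial_\mu P}=\ii t+\beta_2 .
\]

\begin{remark}
For constant $a$ the line $q=0$ meets (\ref{curve}) at a single point, at infinity. This is the case of \cite[Section 3]{tk11}, and the variables above extend those of \cite{vt09,vt11,tk11}.

Now take any real quartic that has no real points on one real line and meets another real line in four distinct real points. Choose these lines as $q=0$ and the line at infinity. Then (\ref{c0}) holds after a choice of the sign of $\Phi$, and $F$ has four real roots. An affine change of $w$ sends the middle two to $\pm1$. A shift of $\mu$ adds a multiple of $F'$ to $F_3$ and brings it to the form (\ref{data}). Thus our curves fill a nonempty open set in the space of real quartics.
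\end{remark}

\section{Quantum systems associated with plane quartics}

Let $\hbar=1$ and $2\ell\in\mathbb Z$. Wave functions are sections of the monopole bundle \cite{wy76}, which we write as
\[
\Psi=\sum_{m\in\ell+\mathbb Z}\Psi_m(w)\,\e^{\ii m\phi}.
\]
A section is smooth, or analytic, at the pole $w=\ve=\pm1$ if the function $\e^{-\ii\ve\ell\phi}\Psi$ is. In (\ref{coord}) and (\ref{XS}) we put $p_w=-\ii\partial$ and $J_3=-\ii\partial_\phi$, with derivatives on the right. Then $J_\pm,J_3$ are the usual angular momentum operators on this bundle. So $S_\pm$ are differential operators with analytic coefficients on the whole sphere. The last expression in (\ref{XS}) shows that $S_+^*=S_-$ for the measure $dw\,d\phi$.

\subsection{Quantum integrals of motion}

Replace the polynomials (\ref{cj}) by
\begin{equation}\label{Cj}
C_j(m)=\sum_{i=0}^{4-j}\binom{m+1}{i}F^{(i)}_{j+i}(w).
\end{equation}
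They have degree at most $j$ in $w$. We have $C_4=F$, $C_3(m)=(m+1)F'+F_3$ and, by Pascal's rule,
\begin{equation}\label{pascal}
C_j(m+1)-C_j(m)=C_{j+1}'(m).
\end{equation}
We keep (\ref{data}), but now fix the coefficient of $w^j$ in $F_j$ by
\begin{equation}\label{C0}
C_0(m)=a(m)\,\bar a(m)
\end{equation}
instead of (\ref{c0}). The coefficient of $w^4$ in $F$ is still $|a_2|^2$, so (\ref{tau}) holds. Define
\begin{equation}\label{qH}
\begin{aligned}
\hat L&=S_-S_+-C_2(J_3)+a(J_3)X_++X_-\bar a(J_3), &\qquad \hat H_1&=\rho^{-1}\hat L,\\
\hat K&=a(J_3)S_++S_-\bar a(J_3)-C_1(J_3), & \hat H_2&=\hat K-\rho_1J_3\hat H_1 .
\end{aligned}
\end{equation}
Planck's constant is restored by replacing $\ell$, $F_j$, $a(m)$ with $\ell/\hbar$, $\hbar^{j-4}F_j$, $\hbar^{-2}a(\hbar m)$. Then $\hbar^{4-j}C_j(J_3/\hbar)\to c_j$. So $\hbar^2\hat H_1$ and $\hbar^3\hat H_2$ have the classical limits (\ref{H}).

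\begin{theorem}\label{th-comm}
The operators $\hat H_1,\hat H_2$ commute and are symmetric for the measure $\rho\,dw\,d\phi$. The operator $\hat H_1$ is elliptic.
\end{theorem}

\begin{proof}
Ellipticity follows from Theorem \ref{th-cl}. Put
\begin{equation}\label{gauge}
\Psi_m=\sqrt{\omega F^m}\,\psi_m,\qquad
\omega=\Bigl(\frac{1+w}{1-w}\Bigr)^{\ell}\exp\int_0^w\frac\lambda g\,dw ,
\end{equation}
so that $F\omega'=F_3\omega$. On the sequences $\psi$ we have
\begin{gather*}
(X_+\psi)_m=\psi_{m-1},\qquad (X_-\psi)_m=F\psi_{m+1},\\
(S_+\psi)_m=-\psi_{m-1}',\qquad (S_-\psi)_m=\bigl(F\partial+C_3(m)\bigr)\psi_{m+1}.
\end{gather*}
With $D_m=F\partial^2+C_3(m)\partial+C_2(m)$ this gives
\begin{equation}\label{modes}
\begin{aligned}
(\hat L\psi)_m&=a(m)\psi_{m-1}-D_m\psi_m+\bar a(m+1)F\psi_{m+1},\\
(\hat K\psi)_m&=-a(m)\psi_{m-1}'-C_1(m)\psi_m+\bar a(m+1)\bigl(F\partial+C_3(m)\bigr)\psi_{m+1}.
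\end{aligned}
\end{equation}
In $([\hat L,\hat K]\psi)_m$ the terms with $\psi_{m-2}$ cancel. The operator applied to $\psi_{m-1}$ is
\[
a(m)\bigl(D_m\partial-\partial D_{m-1}+C_1(m)-C_1(m-1)\bigr).
\]
By (\ref{C0}), the operator applied to $\psi_m$ is
\begin{multline*}
[D_m,C_1(m)]+\bigl(C_0(m)-C_0(m+1)\bigr)\bigl(2F\partial+C_3(m)\bigr)\\
=\bigl(C_1'(m)+C_0(m)-C_0(m+1)\bigr)\bigl(2F\partial+C_3(m)\bigr).
\end{multline*}
Both vanish by (\ref{pascal}). The operators $\hat L,\hat K$ are symmetric for $dw\,d\phi$, so their commutator is skew-symmetric. Therefore the terms with $\psi_{m+1}$ and $\psi_{m+2}$ vanish too, and $[\hat L,\hat K]=0$.

The last step is a coupling constant metamorphosis \cite{hgdr84}. The substitution
\begin{equation}\label{subs}
F_2\to F_2+E\rho,\qquad F_1\to F_1+\kappa-E\rho_1
\end{equation}
preserves (\ref{C0}). It replaces $\hat L$ by $\hat L-E\rho$ and $\hat K$ by $\hat K-E\rho_1J_3-\kappa$. These operators commute for all real $E$, so
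\begin{equation}\label{lin}
[\rho,\hat K]+\rho_1[\hat L,J_3]=0 .
\end{equation}
Hence $[\hat H_1,\hat K]=-\rho^{-1}[\rho,\hat K]\hat H_1=\rho_1[\hat H_1,J_3]\hat H_1$, that is, $[\hat H_1,\hat H_2]=0$. Identity (\ref{lin}) also says that $\rho\hat H_2=\rho\hat K-\rho_1J_3\hat L$ is symmetric for $dw\,d\phi$.
\end{proof}

\subsection{Separated equation}

We want to solve
\begin{equation}\label{eig}
\hat H_1\Psi=E\Psi,\qquad \hat H_2\Psi=\kappa\Psi,\qquad (E,\kappa)\in\mathbb C^2 .
\end{equation}
For the rest of Section 3 we make the substitution (\ref{subs}) in $C_j$ and $D_m$. Then (\ref{eig}) means that the right-hand sides of (\ref{modes}) vanish. We also assume that
\begin{equation}\label{nonres}
a(m)\ne0\qquad\text{for all } m\in\ell+\mathbb Z .
\end{equation}
This holds for generic $a$, and always when $a$ is constant.

A \emph{chain} is a sequence of functions $u_m$ on $(-1,1)$, $m\in\ell+\mathbb Z$, such that $u_m'=u_{m+1}$ and
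\begin{equation}\label{sep}
Fu_{m+2}+C_3(m)u_{m+1}+C_2(m)u_m+C_1(m)u_{m-1}+C_0(m)u_{m-2}=0 .
\end{equation}
For fixed $m$ this is a fourth order differential equation for $u_{m-2}$. It is the quantum form of the separated relation $P(q,wq+J_3)=0$, with $q$ replaced by $\partial$.

By (\ref{pascal}), the derivative of equation number $m$ is equation number $m+1$. Conversely, given a solution $u_{m-2}$ of equation $m$, define $u_{m-3}$ by equation $m-1$. This is possible since $C_0(m-1)\ne0$, and differentiation gives $u_{m-3}'=u_{m-2}$. So the chains form a four-dimensional space $\mathcal C$, isomorphic to the solution space of any one of these equations.

For two chains $u,v$ put $[i,j]=u_iv_j-u_jv_i$, and consider the Wronskians $W_m=[m-1,m]$. Then
\begin{equation}\label{minors}
[m-1,m+1]=W_m',\qquad [m-1,m+2]=W_m''-W_{m+1}.
\end{equation}
These definitions extend linearly from $u\wedge v$ to all of $\Lambda^2\mathcal C$. Define nonzero constants $\gamma_m$ by
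\[
\gamma_\ell=1,\qquad \gamma_{m-1}=\bar a(m)\gamma_m .
\]

\begin{lemma}\label{lem-W}
The formula $\psi_m=\gamma_mW_m$ is an isomorphism of $\Lambda^2\mathcal C$ onto the space of sequences of smooth functions on $(-1,1)$ that annul the right-hand sides of (\ref{modes}).
\end{lemma}

\begin{proof}
For $W_m=\psi_m/\gamma_m$ the equations read
\begin{align}
D_mW_m&=FW_{m+1}+C_0(m)W_{m-1},\label{W1}\\
FW_{m+1}'+C_3(m)W_{m+1}&=C_1(m)W_m+C_0(m)W_{m-1}'.\label{W2}
\end{align}
For two chains, (\ref{sep}) gives $\sum_{j}C_j(m)\,[m+j-2,i]=0$ for each $i$. By (\ref{minors}), this is (\ref{W1}) for $i=m-1$ and (\ref{W2}) for $i=m$. The Wronskians determine all six minors with four consecutive indices, so the map is injective.

For any solution of (\ref{W1}), (\ref{W2}) and a fixed $m$, the six functions
\[
W_{m-1},\quad W_m,\quad W_{m+1},\quad W_{m-1}',\quad W_m',\quad W_{m-1}''
\]
satisfy a closed linear system of first order. Indeed, (\ref{W1}) gives $W_m''$ and (\ref{W2}) gives $W_{m+1}'$. The derivative of (\ref{W1}) with index $m-1$ gives $W_{m-1}'''$, once $W'_{m-2}$ is eliminated by (\ref{W2}) with index $m-1$. If these six functions vanish, all the others vanish by (\ref{W1}). So the solution space has dimension at most $6=\dim\Lambda^2\mathcal C$.
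\end{proof}

\subsection{Behaviour at the poles}

Let $\ve=\pm1$ and $n=\ve\ell$. By (\ref{data}), $C_3(m)=(m+1-n)F'(\ve)$ at $w=\ve$. For a chain $u$ define
\begin{equation}\label{delta}
\delta_\ve(u)=\lim_{w\to\ve}\bigl(C_2(n-1)u_{n-1}+C_1(n-1)u_{n-2}+C_0(n-1)u_{n-3}\bigr).
\end{equation}

\begin{lemma}\label{lem-pole}
There is a unique chain $u^\ve$, holomorphic at $w=\ve$, with
\[
u^\ve_n(\ve)=1,\qquad u^\ve_m(\ve)=0\quad\text{for } m<n .
\]
For every chain $u$ the limit (\ref{delta}) exists, and
\begin{equation}\label{log}
u_m+\frac{\delta_\ve(u)}{F'(\ve)}\,u^\ve_m\ln|w-\ve|\quad\text{is holomorphic at $\ve$ for } n-3\le m\le n .
\end{equation}
In particular, $u$ is holomorphic at $\ve$ if and only if $\delta_\ve(u)=0$. The chains $u^+$ and $u^-$ are linearly independent.
\end{lemma}

\begin{proof}
Write (\ref{sep}) with $m=n-1$ as a first order system for the vector $\mathbf u=(u_{n-3},u_{n-2},u_{n-1},u_n)^T$. The system has a simple pole at $\ve$. The only nonzero row of its residue $A$ is the last one, equal to $-(C_0,C_1,C_2,0)/F'$ at $m=n-1$, $w=\ve$. Thus $A^2=0$. Since no eigenvalues of $A$ differ by a positive integer, the general solution is \cite[Chapter 4]{cl55}
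\begin{equation}\label{frob}
\mathbf u=Y(w)\bigl(1+A\ln|w-\ve|\bigr)\eta,\qquad \eta\in\mathbb C^4,
\end{equation}
where $Y$ is holomorphic at $\ve$ and $Y(\ve)=1$.

The first three components of $\mathbf u$ tend to $\eta_1,\eta_2,\eta_3$, so the limit (\ref{delta}) exists. The chain $u^\ve$ must correspond to $\eta=(0,0,0,1)^T$, and (\ref{log}) follows. If four consecutive members of a chain are holomorphic, so are all the others. The values $u_m^\ve(\ve)$ with $m<n-3$ vanish by downward induction in (\ref{sep}).

Suppose that $u^+$ is proportional to $u^-$. Then $u^+_m(\pm1)=0$ for all $m<-|\ell|$. Integration by parts gives $\int_{-1}^1w^ju^+_{-|\ell|}\,dw=0$ for all $j\ge0$. So $u^+=0$, a contradiction.
\end{proof}

\subsection{Spectrum and eigenfunctions}

Put
\[
\Delta_+(E,\kappa)=\delta_{-1}(u^+),\qquad \Delta_-(E,\kappa)=\delta_{1}(u^-).
\]
These functions are entire. Indeed, the residue $A$ is nilpotent for all $E,\kappa$, so the matrix $Y$ in (\ref{frob}) depends holomorphically on them.

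\begin{theorem}\label{th-main}
Assume (\ref{nonres}). Equations (\ref{eig}) have a nonzero smooth solution on $\mathbb S^2$ if and only if
\begin{equation}\label{quant}
\Delta_+(E,\kappa)=\Delta_-(E,\kappa)=0 .
\end{equation}
The solution is unique up to a factor and is given by the uniformly convergent series
\begin{equation}\label{series}
\Psi=\sum_{m\in\ell+\mathbb Z}\gamma_m\sqrt{\omega F^m}\,\bigl(u^+_{m-1}u^-_m-u^+_mu^-_{m-1}\bigr)\,\e^{\ii m\phi}.
\end{equation}
All solutions of (\ref{quant}) are real. The corresponding sections (\ref{series}) form an orthogonal basis of $L^2(\rho\,dw\,d\phi)$.
\end{theorem}

\begin{proof}
Near the pole $\ve$, the function $\sqrt{\omega F^m}$ is $|w-\ve|^{(m-n)/2}$ times a nonvanishing holomorphic function. The section $\Psi_m\e^{\ii m\phi}$ is analytic there exactly when $\Psi_m$ is $|w-\ve|^{|m-n|/2}$ times a holomorphic function. For $W_m=\psi_m/\gamma_m$ this means that
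\begin{equation}\label{reg}
W_m\text{ is holomorphic at $\ve$, with a zero of order at least $n-m$ if $m<n$.}
\end{equation}

\emph{Necessity and uniqueness.} Let $\Psi\neq0$ be a smooth solution. It is analytic by ellipticity, so (\ref{reg}) holds. By Lemma \ref{lem-W}, it comes from some nonzero $\xi\in\Lambda^2\mathcal C$.

Use the coordinates $\eta$ from (\ref{frob}) on $\mathcal C$. The three coordinates of $\xi$ with both indices in $\{1,2,3\}$ are the limits at $\ve$ of
\[
[n-3,n-2]=W_{n-2},\qquad [n-3,n-1]=W_{n-2}',\qquad [n-2,n-1]=W_{n-1}.
\]
They vanish by (\ref{reg}). Therefore $\xi=u^\ve\wedge v$ for some chain $v$. By (\ref{log}), the function
\[
W_{n+1}=u_n^\ve v_n'-(u_n^\ve)'v_n
\]
has residue $-\delta_\ve(v)/F'(\ve)$ at $\ve$. Hence $\delta_\ve(v)=0$.

So the plane of the decomposable bivector $\xi$ contains $u^\ve$ and lies in $\ker\delta_\ve$, for both $\ve$. This gives (\ref{quant}). By Lemma \ref{lem-pole}, $\xi$ is proportional to $u^+\wedge u^-$.

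\emph{Sufficiency.} Assume (\ref{quant}). Then all chains in the plane $\Pi$ spanned by $u^\pm$ are holomorphic near $[-1,1]$. The Wronskians of $u^\pm$ satisfy (\ref{reg}), and by Lemma \ref{lem-W} they are not all zero. It remains to estimate the terms of (\ref{series}).

Let $d=\deg a$ and $s=|m|-|\ell|\to\infty$. The sign $\lesssim$ means inequality up to a factor $\e^{o(s)}$, uniformly on $(-1,1)$, and $M$ denotes various constants. We have
\[
|\gamma_m|\lesssim\bigl(|a_d|^s\,s!^{\,d}\bigr)^{\mp1}\qquad\text{as } m\to\pm\infty .
\]

(a) Let $m\to-\infty$. The function $u_m^\ve$ is the $(n-m)$-fold integral of $u^\ve_n$ from $\ve$. So $|u_m^\ve|\le M|w-\ve|^{n-m}/(n-m)!$ and
\[
|W_m|\le M\,(1-w)^{\ell-m}(1+w)^{-\ell-m}\,s!^{-2}.
\]
By (\ref{gauge}), $|\Psi_m|\lesssim |a_d|^s\,s!^{\,d-2}(f/g)^{s/2}$. This is at most $\tau^s$ for $d=2$, and it decreases factorially for $d<2$.

For $m\to+\infty$ we have $\sqrt{\omega F^m}\le MF^{s/2}$, and we choose a better basis of $\Pi$. Let $r$ be a root of $g$. It is real, simple and outside $[-1,1]$. For all large $m$ we have $C_3(m)\ne0$ at $r$. So equations (\ref{sep}) at $w=r$ determine the Taylor series of $u_{m-2}$ from three arbitrary initial values. The series converges, since $r$ is a regular singular point. Hence $\Pi$ contains a nonzero chain whose continuation along the real axis is holomorphic at $r$.

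(b) Let $m\to+\infty$ and $d=2$. Then $g=|a_2|^2(w-r_1)(r_2-w)$ with $r_1<-1$ and $r_2>1$. Choose nonzero $y,z\in\Pi$ holomorphic at $r_2$ and $r_1$ respectively. Then $y$ is holomorphic outside $(-\infty,r_1]$ and $z$ is holomorphic outside $[r_2,\infty)$.

If $y$ and $z$ were proportional, they would be entire. They would then be polynomial, because $\infty$ is a regular singular point. Some $y_{m-2}$ would be a nonzero constant, and (\ref{sep}) would give $C_0(m)=0$. So $y,z$ is a basis of $\Pi$, and Cauchy's inequalities give
\[
|W_m|\lesssim \frac{s!^2}{(w-r_1)^s(r_2-w)^s}=s!^2\Bigl(\frac{|a_2|^2}g\Bigr)^s,\qquad
|\Psi_m|\lesssim\bigl(|a_2|\sqrt{f/g}\,\bigr)^s\le\tau^s .
\]

(c) Let $m\to+\infty$ and $d\le1$. Now $g$ has one root, so $\Pi$ contains a nonzero entire chain $y$. By (\ref{pascal}), $\partial^jC_j$ is the $j$-th difference of $C_0$, which vanishes for $j>2d$. Since $\deg F=3$, in any one of the equations (\ref{sep}) we have
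\[
C_j/F=O\bigl(|w|^{(\sigma-1)(4-j)}\bigr)\quad\text{as } w\to\infty,\qquad \sigma=\frac1{4-2d}.
\]
So for fixed $m_0$ the vector $Z=(w^{(1-\sigma)i}y_{m_0+i})_{i=0}^3$ satisfies $|Z'|\le M|w|^{\sigma-1}|Z|$ along rays. By Gronwall's inequality, $|y_{m_0}|\le\exp(M|w|^\sigma)$ for large $|w|$.

Cauchy's inequality on circles of radius $s^{1/\sigma}$ now gives $|y_m|\le M^ss!^{\,2d-3}$ on $[-1,1]$. A second basis element $z$ of $\Pi$ satisfies $|z_m|\le M^ss!$. Hence $|\Psi_m|\le M^ss!^{\,d-2}$.

Since $\tau<1$, the series converges uniformly in all cases. By Lemma \ref{lem-W}, its sum satisfies (\ref{eig}) when tested against smooth sections with finitely many Fourier modes. These are dense in $C^\infty$, so $\Psi$ is a distributional solution. It is analytic by ellipticity.

\emph{Completeness.} The elliptic symmetric operator $\hat H_1$ has a complete system of finite-dimensional eigenspaces consisting of smooth sections. The symmetric operator $\hat H_2$ preserves each of them. So the joint eigenvalues are real, and the joint eigenfunctions form an orthogonal basis.
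\end{proof}

\begin{remark}
The proofs of commutativity and of Lemma \ref{lem-W} do not use the special form (\ref{data}) of $F$ and $F_3$, if $S_\pm$ are defined by the last expression in (\ref{XS}). They apply on any interval where $F>0$ and $\rho\ne0$. Locally, they therefore quantize and separate all the systems of \cite[Section 3]{tk11} and their deformations. Theorem \ref{th-main} does not cover the cases, such as the Goryachev system, in which $\rho$ vanishes somewhere on the sphere.
\end{remark}

\section{Selivanova--Valent and Dullin--Matveev systems}

\subsection{Selivanova--Valent systems}

Let $\deg g=1$, and let $a=\alpha/2$ be a nonzero real constant. Then $\lambda$ is constant and $F_2$ is affine. The metric of $H_1$ is
\begin{equation}\label{metric}
ds^2=\frac\rho F\,dw^2+h\,d\phi^2,\qquad h=\frac{4\rho F}{G},\qquad G=F'^2-2FF'' .
\end{equation}
For $\ell=\lambda=0$ we obtain those systems of \cite{val10} in which $w$ varies between two simple roots of the cubic $F$. In this case (\ref{qH}) becomes
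\begin{equation}\label{qval}
\hat H_1=\frac1\rho\Bigl(-\partial F\partial-\frac{G}{4F}\,\partial_\phi^2+\alpha\sqrt F\cos\phi-F_2\Bigr).
\end{equation}

\begin{proposition}
{\rm (i)} For all $\ell$ and $\lambda$, every smooth integral of $H_1$ of degree at most two in momenta is an affine function of $H_1$.

{\rm (ii)} Let $\ell=\lambda=0$, and let $U(w)$ be smooth on $[-1,1]$. If $\hat H_U=\hat H_1+U/\rho$ commutes with a third order operator with the same principal symbol as $\hat H_2$, then $U$ is affine. In particular, the Laplace--Beltrami operator of (\ref{metric}) with the classical potential commutes with no such operator.
\end{proposition}

\begin{proof}
The quartic $G$ has no common zeros with $F$. Its zeros are simple, since $G'=-2FF'''$. Constant curvature $k$ would imply $Fh'^2/\rho=4h(1-kh)$. At a zero of $G$ where $\rho\ne0$, the left side has a pole of order four and the right side of order at most two. So the curvature is not constant.

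On a sphere of nonconstant curvature the quadratic integrals of the geodesic flow form a space of dimension at most two; see \cite{kiy91} and \cite[Section 3.3]{dm04}, whose argument we follow. Here this space is spanned by the kinetic energy and $J_3^2$. The linear integrals are multiples of $J_3$.

Let $I$ have degree at most two, and let $\{H_1,I\}$ have degree zero. The only term of $H_1$ depending on $\phi$ is $V=\alpha\rho^{-1}\sqrt F\cos\phi$. The terms of degrees three and two in the bracket give
\[
I=b_0H_1+b_2J_3^2+b_1J_3+\chi(w,\phi)
\]
with constants $b_i$. The terms of degree one give $\chi'=0$ and $\partial_\phi\chi=b_2h\,\partial_\phi V$. Since $hV$ depends on $w$, we get $b_2=0$, and $\chi$ is constant. If $\{H_1,I\}=0$, then also $b_1=0$. This proves (i).

In (ii), write the commuting operator as $\hat K-\rho_1J_3\hat H_U+\hat I$, where $\hat I$ has order at most two. By (\ref{lin}),
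\[
[\hat H_U,\hat K-\rho_1J_3\hat H_U]=\rho^{-1}[U,\hat K]=\frac{\alpha}{2\rho}\,U'(X_+-X_-)=-U'\,[\hat H_U,J_3].
\]
So $[\hat H_U,\hat I]$ has order zero. The preceding argument, applied to principal symbols, gives $\hat I=b_0\hat H_U+b_1J_3+{\rm const}$. Hence $U'=b_1$.

Finally, conjugation by $G^{1/4}$ turns the Laplace--Beltrami operator with the classical potential into $\hat H_U$, where
\[
U=G^{1/4}\bigl(F\,(G^{-1/4})'\bigr)' .
\]
This rational function has double poles at the zeros of $G$, so it is not affine.
\end{proof}

Thus the potential must be corrected by $-\hbar^2U/\rho$ with this $U$. Corrections of this kind are known for systems on the plane \cite{hie84}.

\subsection{Dullin--Matveev system}

Let $g=\rho=w+c$ with $c>1$, and let $F_2=-b$, $F_1=0$. For $\ell=\lambda=0$ this is the Dullin--Matveev system, and its quantum Hamiltonian is (\ref{qval}). Equation (\ref{sep}) with $m=-1$, for $u=u_{-3}$, is
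\begin{equation}\label{dm}
(1-w^2)(w+c)\,u''''+\bigl(E(w+c)-b\bigr)u''+(\kappa-E)\,u'+\frac{\alpha^2}{4}\,u=0 .
\end{equation}
By Theorem \ref{th-main}, \emph{$(E,\kappa)$ is a joint eigenvalue if and only if (\ref{dm}) has two solutions analytic on $[-1,1]$, one with a triple zero at $w=1$ and the other with a triple zero at $w=-1$.}

For example, let $b=0$. At $E=\kappa=\alpha=0$ these solutions are $(w\mp1)^3/6$. To first order in $E$, $\kappa$ and $\alpha^2$, formula (\ref{delta}) gives
\[
\Delta_\pm=2\kappa\mp\bigl(2cE+\alpha^2/3\bigr).
\]
So the ground state energy is $E=-\alpha^2/(6c)+O(\alpha^4)$, in agreement with second order perturbation theory for (\ref{qval}).

\subsubsection{Deformation of the Dullin--Matveev system}

For arbitrary $\ell$ and $\lambda$, formulae (\ref{H}) give
\begin{align*}
H_1&=J_1^2+J_2^2+J_3^2+\frac{x_3J_3(J_3+\lambda)-\ell(J_3-\lambda)+b}{x_3+c}\\
&\qquad+\frac{(1-x_3^2)(J_3+\lambda)^2}{4(x_3+c)^2}+\frac{\alpha x_1}{\sqrt{x_3+c}},\\
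H_2&=J_3^3+\lambda J_3^2-J_3H_1+\alpha\sqrt{x_3+c}\,J_1+\frac{\alpha x_1(J_3+\lambda)}{2\sqrt{x_3+c}} .
\end{align*}
At $\lambda=0$, the single extra term $-\ell J_3/(x_3+c)$ makes the system integrable on every level of the area integral. After an affine change of $q,\mu$, the separated relation is that of the deformed Dullin--Matveev system in \cite{tk11}. There it is realized at $\ell=0$ by a Hamiltonian singular at the poles. On the appropriate leaf it is realized by an analytic one, and for $2\ell\in\mathbb Z$ Theorem \ref{th-main} gives the quantum spectrum.

\section{Conclusion}

The systems of this paper come from restricting a plane quartic to a line and splitting the restriction into two quadratic factors. In quantum mechanics the restriction becomes the fourth order equation (\ref{sep}), and a pair of points on the curve becomes a Wronskian of two solutions. Regularity at the poles then determines the whole joint spectrum and all the eigenfunctions, for every monopole charge.

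We have not treated the spectral problem when (\ref{nonres}) fails or when $\rho$ vanishes on the sphere. We have also not considered the systems with quartic integrals in \cite[Section 2]{tk11}. A formula for the norms of the eigenfunctions (\ref{series}) remains to be found.

\end{document}
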